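\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\wpi}{\mathcal{W}(\pi,\psi)}
\newcommand{\gen}{\operatorname{Irr}_{\rm gen}(G_r)}
\newcommand{\gjs}{\gamma_{JS}(s,\pi,\wedge^2,\psi)}
\newcommand{\gsh}{\gamma_{Sh}(s,\pi,\wedge^2,\psi)}
\newcommand{\res}{\operatorname{Re}(s)}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
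\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[Exterior square $\varepsilon$-factors]{A local comparison of the
exterior square $\varepsilon$-factors of $GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Raghunathan has proved by global methods that the Jacquet-Shalika and
Langlands-Shahidi exterior square $\varepsilon$-factors agree for generic
representations of ${\rm GL}_r$ over a $p$-adic field. We obtain his theorem
from a direct local comparison of the $\gamma$-factors. Each $\gamma$-factor is
computed by a distribution which does not depend on the representation, and an
induction on the rank shows that the two distributions are equal.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We begin with the theorem to be proved. Notation and normalisations are fixed in
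Sections \ref{secprelim} and \ref{secknown}.

Throughout, $F$ is a $p$-adic field, $\psi$ is a non-trivial additive character
of $F$, and $\gen$ is the set of classes of irreducible generic representations
of $G_r={\rm GL}_r(F)$. Such a representation $\pi$ has exterior square factors
coming from the Jacquet-Shalika integrals, from the Langlands-Shahidi method, and
from its Langlands parameter. We distinguish them by the subscripts $JS$, $Sh$
and $G$. In each case
\begin{equation}\label{gammadef}
\gamma_*(s,\pi,\wedge^2,\psi)=\varepsilon_*(s,\pi,\wedge^2,\psi)\,
\frac{L_*(1-s,\tilde\pi,\wedge^2)}{L_*(s,\pi,\wedge^2)}.
\end{equation}

\begin{theorem}\label{mainthm}
For every $r$ and every $\pi\in\gen$ we have
\begin{equation}\label{maingamma}
\gjs=\gsh,
\end{equation}
and consequently
\begin{equation}\label{maineps}
\varepsilon_{JS}(s,\pi,\wedge^2,\psi)=\varepsilon_{Sh}(s,\pi,\wedge^2,\psi).
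\end{equation}
\end{theorem}

This is the main theorem of Raghunathan's paper \cite{Ra26}. Duhamel \cite{Du19}
had obtained \eqref{maingamma} up to a constant of modulus one for tempered $\pi$
and even $r$, by globalisation. Jiang, Liu, Sun and Tian \cite{JLST26} treat
archimedean fields, and $p$-adic representations whose cuspidal support lies on
the diagonal torus. The proof in \cite{Ra26} compares two global functional
equations. It uses the archimedean theorem just mentioned, the globalisation
theorems of Henniart and Shin, and Beuzart-Plessis's results on holomorphic
families of Whittaker functions.

Our proof of \eqref{maingamma} uses none of these. It takes place over $F$ alone
and treats all generic $\pi$ at once, without reference to their classification.
Beyond the results needed to define the two sides, it relies on Fourier inversion
and Bruhat theory. To pass from \eqref{maingamma} to \eqref{maineps} we quote, as
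\cite{Ra26} does, the previously known equality of the $L$-factors. That equality,
whose published proof is partly global, enters only in the last line of the
argument.

Combining Theorem \ref{mainthm} with the equality
$\varepsilon_{Sh}=\varepsilon_G$ of Cogdell, Shahidi and Tsai \cite{CST17}, we
also recover the following.

\begin{corollary}
For $\pi\in\gen$, the factors $\varepsilon_*(s,\pi,\wedge^2,\psi)$ with
$*=JS$, $Sh$ and $G$ are all equal.
\end{corollary}

\subsection{Organisation of the paper and the idea of the proof}
Section \ref{secprelim} sets up notation, and Section \ref{secknown} states the
results about the two families of factors that we quote. In Sections \ref{secsh}
and \ref{secjs} we write $\gamma_*^{-1}W(1)$ as an integral of the Whittaker
function $W$. These integrals make sense for functions $W$ of compact support
modulo the maximal unipotent subgroup. For such $W$, and for both $r=2n$ and
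$r=2n+1$, they reduce to a distribution $D_*$ on $G_{2n}$. The distribution
$D_{Sh}$ is an integral over alternating matrices, and $D_{JS}$ is an integral
over the Shalika subgroup.

The new point is the identity $D_{JS}=D_{Sh}$ of Section \ref{secequal}. On the
open set where some lower left minor is non-zero, both distributions either
vanish or factor into the same distributions for smaller groups. By induction
their difference is supported on the centre, where it must be a multiple of Haar
measure. A support condition then forces that multiple to be zero.

Several of the tools are borrowed. A local comparison of this kind was first made
by Shahidi for Rankin-Selberg factors \cite{Sh84}. Section \ref{secsh} is a
variant of his expression for a local coefficient as a Mellin transform of a
partial Bessel function \cite{Sh02,CST17}, and the stabilisation argument in it is
that of Casselman and Shalika \cite{CS80}. Section \ref{secjs} uses the exchange
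of roots going back to \cite{JS90}; see \cite{Du19} for a related inversion
formula. Over finite fields, Ye and Zelingher \cite{YZ20} express $\gamma_{JS}$
through the values of the Bessel function on the Shalika subgroup. Descent along
corner minors comes from Jacquet's work on Kloosterman integrals \cite{Ja03}.

\section{Preliminaries}\label{secprelim}

\subsection{Notation}
For $r=1$ all the factors equal $1$, so we assume that $r=2n$ or $r=2n+1$ with
$n\ge1$. Let $\p$ be the maximal ideal of the integers of $F$ and $q$ the order of
the residue field. We write $e_j$ for the standard column vectors, $E_{i,j}$ for
the matrix units, ${}^\iota g={}^tg^{-1}$, and $\nu(g)=|\det g|$. Elements of $F^n$
are rows. Right translation is denoted by $\rho$. The group of upper triangular
unipotent matrices is $N_r$, and $\psi(u)=\psi(\sum_i u_{i,i+1})$ for $u\in N_r$.
The space of alternating $r\times r$ matrices is $\Alt_r$. Define
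$w_r,\kappa_r\in G_r$ by
\[
w_re_j=e_{r+1-j},\qquad \kappa_re_j=(-1)^{j-1}e_{r+1-j}.
\]
Then ${}^\iota\kappa_r=\kappa_r$ and $\kappa_r^2=(-1)^{r-1}$. The map
$v\mapsto v^*=\kappa_r^{-1}\,{}^tv\,\kappa_r$ preserves $N_r$, and
$\psi(v^*)=\psi(v)^{-1}$.

We give $F$ the self-dual measure for $\psi$. Each matrix space or group over
which we integrate has an evident set of free entries as coordinates. We give it
the right Haar measure whose density in these coordinates is $1$ at the neutral
element, and we give quotients the quotient measure. The \emph{normalised
characteristic function} of a compact open set is its characteristic function
divided by its volume.

\subsection{Whittaker functions}
Let $K_l$ be the principal congruence subgroup of level $\p^l$, where we always
take $l\ge1$ so large that $\psi(\p^l)=1$. A function or vector has \emph{level
$l$} if it is fixed by $K_l$. Let $\cW_r$ be the space of functions $W$ on $G_r$
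which have some level and satisfy $W(ug)=\psi(u)W(g)$ for $u\in N_r$. It contains
the Whittaker model $\wpi$ of every $\pi\in\gen$. Let $\cC_r\subset\cW_r$ consist
of the functions of compact support modulo $N_r$. We put $W_s=\nu^{s/2}W$. A
\emph{Whittaker functional} is a linear form transforming under $N_r$ by $\psi$.

For $W\in\cC_r$ we define $W^\flat\in\cC_{2n}$ by
\begin{equation}\label{flat}
W^\flat(g)=\begin{cases}
\psi(-g_{r,2})\,W(g)&\text{if } r=2n,\\[4pt]
\displaystyle\nu(g)^{-1/2}\int_{F^{2n}}W\mat{0}{g}{1}{x}\psi(-x_1)\,dx
&\text{if } r=2n+1.
\end{cases}
\end{equation}
In the second case the matrices shown identify
$(N_{2n}\backslash G_{2n})\times F^{2n}$ with the closed subset of
$N_r\backslash G_r$ on which the $(r,1)$ entry is $1$. So $W^\flat$ does have
compact support modulo $N_{2n}$.

\subsection{Truncation}
For a tuple $b=(b_1,\dots,b_r)$ of positive real numbers, put
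\[
N_r(b)=\{u\in N_r:|u_{i,j}|\le b_i/b_j\},\qquad
\Alt_r(b)=\{Y\in\Alt_r:|Y_{i,j}|\le b_ib_j\}.
\]
The first is a compact open subgroup, and the second is a lattice stable under
$Y\mapsto uY\,{}^tu$ for $u\in N_r(b)$. A statement holds \emph{for large $b$} if
it holds whenever $b_r$ is large enough, $b_{r-1}$ is large enough in terms of
$b_r$, and so on, with $b_1$ large enough in terms of $b_2,\dots,b_r$. This notion
is compatible with scaling $b$ and with passing to a block of consecutive
coordinates. Any compact subset of $N_r$ (resp.\ $\Alt_r$) lies in $N_r(b)$
(resp.\ $\Alt_r(b)$) for large $b$.

\subsection{Relevant elements}
Let $\cN_1,\cN_2$ be unipotent algebraic subgroups of a linear algebraic group over
$F$, all identified with their $F$-points, and let $\chi_i$ be a smooth character
of $\cN_i$. An element $h$ is \emph{relevant} if $\chi_1(huh^{-1})=\chi_2(u)$ for
all $u\in\cN_2\cap h^{-1}\cN_1h$. We use the following standard case of
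\cite[Theorems 6.9 and 6.15]{BZ76}.

\begin{proposition}\label{bruhat}
Let $\mathcal X=\cN_1\mathcal X\cN_2$ be a locally closed set with no relevant
element. Then no non-zero linear form on
$C_c^\infty(\cN_1\backslash\mathcal X,\chi_1)$ transforms under $\cN_2$ by
$\chi_2$. Equivalently, each function in this space is killed by
$\int_{\cN_0}\chi_2(u)^{-1}\rho(u)\,du$ for all sufficiently large compact open
subgroups $\cN_0\subset\cN_2$.
\end{proposition}

For $G_r$, with $(\cN_i,\chi_i)=(N_r,\psi)$, it is well known that the relevant
double cosets are those of the block anti-diagonal matrices with scalar blocks
(see \cite{Ja03}). We will also use the fact that the orbits of a unipotent group
on an affine variety are closed.

\section{The Langlands-Shahidi and Jacquet-Shalika factors: known results}
\label{secknown}

\subsection{The local coefficient}
Let $H={\rm SO}_{2r}(F)$ be defined by the form $\smat{0}{I_r}{I_r}{0}$. For
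$g\in G_r$ and $Y\in\Alt_r$ put
\[
m(g)=\mat{g}{0}{0}{{}^\iota g},\qquad u(Y)=\mat{I}{Y}{0}{I},\qquad
\bar u(Y)=\mat{I}{0}{Y}{I}.
\]
These form subgroups $M$, $U$, $\bar U$, and we set $P=MU$, $\bar P=M\bar U$ and
$N_H=m(N_r)U$. We pin $H$ by the simple root vectors $E_{i,i+1}-E_{r+i+1,r+i}$ for
$i<r$, and $E_{r-1,2r}-E_{r,2r-1}$. The corresponding character of $N_H$ is
$\psi(m(v)u(Y))=\psi(v)\psi(Y_{r-1,r})$. A dot denotes the Tits representative of a
Weyl element, that is, the product of the images of $\smat{0}{1}{-1}{0}$ along a
reduced word. Let $w=w_Hw_M$ be the product of the long elements of $H$ and $M$,
let $w'=w^{-1}$, and let $P'=M'U'$ be the standard parabolic subgroup with
$M'=wMw^{-1}$.

Realise $\pi\in\gen$ on $\wpi$, and let $f$ belong to the normalised induction of
$\pi\nu^{s/2}$ from $P$ to $H$. We view $f$ as a scalar function by evaluating its
values at $1\in G_r$. The intertwining integral
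\[
\mathcal Af(h)=\int_{U'}f(\dot w^{-1}uh)\,du
\]
converges absolutely for $\res\gg0$ and gives a section induced from $P'$. For
sections $f$, $f'$ induced from $P$, $P'$ and supported on the open Bruhat cells,
put
\[
\lambda(f)=\int_{U'}f(\dot w^{-1}u)\psi(u)^{-1}du,\qquad
\lambda'(f')=\int_{U}f'(\dot w'^{-1}u)\psi(u)^{-1}du.
\]
These forms extend uniquely to $(N_H,\psi)$-equivariant forms on the full induced
representations \cite{CS80,Sh81}. Shahidi's factor is the local coefficient:
\begin{equation}\label{shdef}
\lambda(f)=\gsh\,\lambda'(\mathcal Af).
\end{equation}
It is rational in $q^{-s}$. See \cite[Theorem 3.5]{Sh90}, and
\cite[Section 2.6]{AGIKMS} for the choice of representatives.

We need the representatives explicitly. Let $\eta$ be the permutation matrix
exchanging $e_r$ and $e_{2r}$, which preserves the pinning, and let
$\omega=\smat{0}{\kappa_r}{\kappa_r}{0}$. Then $U'=\eta^rU\eta^r$ and
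\begin{equation}\label{tits}
\dot w^{-1}=\omega\eta^r,\qquad \dot w'^{-1}=\eta^r\omega,\qquad
\dot w^{-1}\dot w'^{-1}=(-1)^{r-1}.
\end{equation}
Indeed, $\dot w^{-1}$ and $\omega\eta^r$ both represent $w^{-1}$ and carry the
simple root vectors of $M'$ to those of $M$, so they differ by a central element of
$M$. Both send $e_1$ to $e_{2r}$: for $\dot w^{-1}$, each factor of a reduced word
either fixes the current vector or moves it one step along
$e_1\mapsto\cdots\mapsto e_{r-1}\mapsto e_{2r}$. This gives the first formula.
Conjugation by $\eta^r$ gives the second, and the third follows.

\subsection{The local integrals}
Let $\sigma\in G_{2n}$ be given by $\sigma e_i=e_{2i-1}$ and
$\sigma e_{n+i}=e_{2i}$ for $1\le i\le n$, and let
$w_{n,n}=\smat{0}{I_n}{I_n}{0}$. When $r$ is odd, we place these two matrices in
the upper left corner of $G_r$. The Shalika subgroup $S=S_{2n}$ consists of the
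matrices
\[
h=\sigma\mat{I}{X}{0}{I}\mat{g}{0}{0}{g}\sigma^{-1},\qquad g\in G_n,\ X\in M_n(F),
\]
and it has the character $\theta(h)=\psi(\tr X)$. Thus $S$ is the group of
invertible matrices all of whose $2\times2$ blocks have the form
$\smat{a}{c}{0}{a}$. Since $S$ is the centraliser of $\sum_iE_{2i-1,2i}$, whose
$N_{2n}$-orbit is closed, the set $N_{2n}S$ is closed in $G_{2n}$.

The symbol $\int\cdots d_\theta h$ will mean the integral over
$(N_{2n}\cap S)\backslash S$ against $\theta(h)^{-1}dh$, and $g$ will then denote
the component of $h$ shown above. For $x\in F^n$ put
$x^{ev}=(0,x_1,\dots,0,x_n)$ and $x^{od}=(x_1,0,\dots,x_n,0)$. For $W\in\wpi$ and a
Schwartz function $\phi$ on $F^n$, the Jacquet-Shalika integral is
\[
J(s,W,\phi)=\begin{cases}
\displaystyle\int W(h\sigma)\,\phi({}^te_ng)\,\nu(h)^{s/2}\,d_\theta h&(r=2n),\\[8pt]
\displaystyle\int_{F^n}\!\int W\Big(\mat{h}{0}{x^{ev}}{1}\sigma\Big)\phi(x)\,
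\nu(h)^{(s-1)/2}\,d_\theta h\,dx&(r=2n+1).
\end{cases}
\]
Put $\widetilde W(g)=W(w_r{}^\iota g)$ and
$\widehat\phi(y)=\int\phi(x)\psi((-1)^rx\,{}^ty)\,dx$. These are the conventions of
\cite{CM15} and \cite{JLST26}. The next theorem defines $\gamma_{JS}$.

\begin{theorem}[\cite{JS90,Ma14,CM15}]\label{jsfe}
The integrals $J(s,W,\phi)$ converge absolutely for $\res\gg0$ and are rational in
$q^{-s}$. There is a rational function $\gjs$ of $q^{-s}$ such that
\[
J(1-s,\rho(w_{n,n})\widetilde W,\widehat\phi)=\gjs\,J(s,W,\phi)
\]
for all $W$ and $\phi$, the left side being formed with $\psi^{-1}$.
\end{theorem}

We rewrite this equation in terms of $W$ alone. For $r=2n$ put
\begin{align*}
\cZ(W,\phi)&=\int W(h)\,\phi({}^te_ng)\,d_\theta h,\\
\widetilde\cZ(W,\phi)&=\int W(h)\,\widehat\phi({}^t(g^{-1}e_1))\,\nu(h)^{-1/2}\,d_\theta h,
\end{align*}
and for $r=2n+1$ put
\begin{align*}
\cZ(W,\phi)&=\int_{F^n}\!\int W\mat{0}{h}{1}{x^{ev}}\phi(x)\,\nu(h)^{-1/2}\,d_\theta h\,dx,\\
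\widetilde\cZ(W,\phi)&=\int_{F^n}\!\int
W\Big(\mat{1}{0}{0}{h}\mat{1}{0}{-{}^tx^{od}}{I}\Big)\widehat\phi(x)\,d_\theta h\,dx.
\end{align*}
In Theorem \ref{jsfe}, replace $W$ by its right translate by $\sigma^{-1}$ if $r$ is
even, and by $\sigma^{-1}\smat{0}{I_{2n}}{1}{0}$ if $r$ is odd. On the left side use
$w_{2n}\sigma=\sigma\diag(w_n,w_n)w_{n,n}$, and take
$(-w_n{}^tXw_n,\,w_n{}^\iota g)$ as new variables. The result is the identity of
rational functions
\begin{equation}\label{fe}
\widetilde\cZ(W_s,\phi)=\gjs\,\cZ(W_s,\phi),\qquad W\in\wpi.
\end{equation}
The integral on the left converges absolutely for $\res\ll0$, and the one on the
right for $\res\gg0$.

\subsection{The $L$-factors}
The factor $L_{JS}(s,\pi,\wedge^2)$ is the normalised generator of the fractional
ideal spanned by the $J(s,W,\phi)$, and $\varepsilon_{JS}$ is then defined by
\eqref{gammadef}. The first equality below is due to Kewat and Raghunathan
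\cite{KR12} and Jo \cite{Jo20}, and the second to Henniart \cite{He10}.

\begin{theorem}\label{lequal}
For $\pi\in\gen$ we have
$L_{JS}(s,\pi,\wedge^2)=L_G(s,\pi,\wedge^2)=L_{Sh}(s,\pi,\wedge^2)$.
\end{theorem}

\section{An integral formula for the Langlands-Shahidi factor}\label{secsh}

For $W\in\cC_{2n}$ put
\[
D^b_{Sh}(W)=\int_{\Alt_{2n}(b)}W(Y\kappa_{2n})\,\nu(Y)^{1/2-n}\,dY,
\]
where the singular matrices, a set of measure zero, are ignored.

Fix $l$, and let $\Phi$ be the normalised characteristic function of the set of
matrices in $\Alt_r$ with entries in $\p^l$. For $W\in\cW_r$ of level $l$, define a
function $f_W$ on $H$, supported on $P\dot w^{-1}U'$, by
\[
f_W\big(u\,m(g)\,\omega\,u(Y)\,\eta^r\big)=\nu(g)^{(r-1)/2}\,W(g)\,\Phi(Y),
\qquad u\in U.
\]
By the Iwahori factorisation, $f_W$ is right invariant under the principal
congruence subgroup $K^H_l$ of $H$. Put
\begin{align*}
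\Psi_W(h)&=\int_{\Alt_r}f_W\big((-1)^{r-1}\bar u(X)h\big)\,dX,\\
\Gamma^b_{Sh}(W)&=\int_{\Alt_r(b)}\Psi_W(u(Z))\,\psi(-Z_{r-1,r})\,dZ.
\end{align*}
These integrals converge absolutely for $W\in\cC_r$, because $f_W$ then has compact
support modulo $N_H$ and $N_H\bar U$ is closed.

\begin{proposition}\label{shprop}
For $W\in\cC_{2n}$, the integral $D^b_{Sh}(W)$ has a constant value $D_{Sh}(W)$ for
large $b$. The form $D_{Sh}$ is a Whittaker functional invariant under the centre.
Moreover, the following hold for $b$ large in terms of $l$ only.
\begin{enumerate}
\item If $W\in\cC_r$ has level $l$, then $\Gamma^b_{Sh}(W)=D_{Sh}(W^\flat)$.
\item If $W\in\wpi$ has level $l$ and $\res\gg0$, then $\Gamma^b_{Sh}(W_s)$
converges absolutely as a double integral, and $\gsh\,\Gamma^b_{Sh}(W_s)=W(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Independence of $b$.} For the pairs $(\bar U,1)$ and $(N_H,\psi)$, every
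relevant element of $H$ lies in the open cell $\bar PU$. Indeed, a Weyl element
which sends no simple root into $\bar U$ sends all positive roots into $P$, and so
belongs to the Weyl group of $M$.

Let $h_i$ represent the finite set $\bar P\backslash H/K_l^H$, and let $\varphi_i$
be the characteristic function of $\bar Uh_iK_l^H$. Apply Proposition \ref{bruhat}
to $H\setminus\bar PU$. We get a compact open subgroup $\cN_0\subset N_H$ such that
the projector
\[
e=\operatorname{vol}(\cN_0)^{-1}\int_{\cN_0}\psi(u)^{-1}\rho(u)\,du
\]
sends every $\varphi_i$ to a function vanishing off $\bar PU$. As $e\varphi_i$ has
compact support modulo $\bar U$, it is supported in $\bar PC$ for some compact
$C\subset U$. Both $\cN_0$ and $C$ depend only on $l$. The function $\Psi_W$ is a
locally finite linear combination of left $M$-translates of the $\varphi_i$, so
$e\Psi_W$ is also supported in $\bar PC$.

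We have $\Psi_W(m(v)h)=\psi(v)\Psi_W(h)$ for $v\in N_r$. Hence $\Psi_W$ may be
replaced by $e\Psi_W$ in $\Gamma^b_{Sh}(W)$ as soon as
$\cN_0\subset m(N_r(b))u(\Alt_r(b))$. For $b$ large in terms of $l$ we therefore get
\begin{equation}\label{shstable}
\Gamma^b_{Sh}(W)=\int_U(e\Psi_W)(u)\,\psi(u)^{-1}du,
\end{equation}
which does not depend on $b$.

\emph{Proof of (2).} The function $f=f_{W_s}$ is a section induced from
$\pi\nu^{s/2}$, and $\lambda(f)=W(1)$. By \eqref{tits} we have
$\Psi_{W_s}(h)=\mathcal Af(\dot w'^{-1}h)$, which gives the absolute convergence.
The right side of \eqref{shstable} is then
$\lambda'(e\mathcal Af)=\lambda'(\mathcal Af)$, and (2) follows from \eqref{shdef}.

\emph{The case $r=2n$.} For any $r$, let $(A\;B)$ be the lower half of the matrix
$h\eta^r$. The definition of $f_W$ gives
\begin{equation}\label{frame}
f_W((-1)^{r-1}h)=\nu(A)^{-(r-1)/2}\,W({}^\iota A\,\kappa_r)\,\Phi(A^{-1}B)
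\end{equation}
if $A$ is invertible. The lower half of $h=\bar u(X)u(Z)$ is $(X\;\;I+XZ)$.

When $r$ is even, put $Y=-X^{-1}$, so that $dX=\nu(Y)^{1-r}dY$. Then \eqref{frame}
equals $\nu(Y)^{(r-1)/2}W(Y\kappa_r)\Phi(Z-Y)$. We integrate over $Z$ and use
$(Y\kappa_r)_{r,2}=Y_{r-1,r}$. If $\Alt_r(b)$ contains the support of $\Phi$, we find
\begin{equation}\label{sheven}
\Gamma^b_{Sh}(W)=D^b_{Sh}(W^\flat),\qquad W\in\cC_{2n}\text{ of level }l.
\end{equation}
Since $W\mapsto W^\flat$ is a bijection of $\cC_{2n}$, this proves that $D_{Sh}$
exists, and it proves (1) for even $r$. The form $D_{Sh}$ is invariant under the
centre because the measure $\nu(Y)^{1/2-n}dY$ is invariant under scaling. It is a
Whittaker functional because
\begin{equation}\label{twist}
W(vY\,{}^tv\,\kappa_{2n})=\psi(v^*)^{-1}\,W(Y\kappa_{2n}v^*),\qquad v\in N_{2n}.
\end{equation}

\emph{The case $r=2n+1$.} Write $X=\smat{X'}{x}{-{}^tx}{0}$ and
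$Z=\smat{Z'}{z}{-{}^tz}{0}$, with $x$ and $z$ columns. Put $Y=X'^{-1}$ and $y=Yx$,
so that $dX=\nu(Y)^{-2n}\,dY\,dy$. The matrices $A$ and $B$ are obtained by
exchanging the last columns of $X$ and $I+XZ$. Thus
$A=\smat{X'}{0}{-{}^tx}{1}\smat{I}{z}{0}{1}$. Since
$\kappa_r=\smat{0}{-\kappa_{2n}}{1}{0}$, we get
\begin{align*}
{}^\iota A\,\kappa_r&=\mat{I}{-y}{0}{1}\mat{0}{Y\kappa_{2n}}{1}{{}^tz\kappa_{2n}},\\
A^{-1}B&=\mat{Z'+Y+z\,{}^ty-y\,{}^tz}{y}{-{}^ty}{0}.
\end{align*}
Let $W\in\cC_r$ have level $l$. Where \eqref{frame} is non-zero, $y$ has entries in
$\p^l$ and $z$ lies in a compact set depending on $W$. Take $b$ large in terms of
$W$, and let $b'=(b_1,\dots,b_{2n})$. The truncation then imposes no condition on
$z$, and the integral of $\Phi(A^{-1}B)$ over $Z'\in\Alt_{2n}(b')$ and $y$ is $1$ or
$0$ according as $Y$ lies in $\Alt_{2n}(b')$ or not. Finally $Z_{r-1,r}$ is the
first entry of ${}^tz\kappa_{2n}$. Hence
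\[
\Gamma^b_{Sh}(W)=\int_{\Alt_{2n}(b')}\int_{F^{2n}}
W\mat{0}{Y\kappa_{2n}}{1}{x}\psi(-x_1)\,\nu(Y)^{-n}\,dx\,dY=D^{b'}_{Sh}(W^\flat).
\]
Together with \eqref{shstable}, this proves (1) for odd $r$.
\end{proof}

\begin{remark}
For $r=2$ the computation gives
$\gamma_{Sh}^{-1}=\int\omega_\pi(t)|t|^{s-1}\psi(-t)\,dt$, the integral being over a
large ball and $\omega_\pi$ being the central character. So $\gamma_{Sh}$ is Tate's
factor $\gamma(s,\omega_\pi,\psi)$, as it should be.
\end{remark}

\section{An integral formula for the Jacquet-Shalika factor}\label{secjs}

\subsection{From Shalika functionals to Whittaker functionals}
Let $Q_r\subset G_r$ be the stabiliser of $e_1$. Then $Q_r=V_r\rtimes G_{r-1}$, where
$V_r\subset N_r$ is the group of the first row and $G_{r-1}$ is the lower right
corner. Write $p\mapsto\bar p$ for the projection to $G_{r-1}$. Define subgroups of
$Q_r$ by $R_1=\{1\}$ and
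\[
R_{2n}=S_{2n}\cap Q_{2n},\qquad
R_{2n+1}=\Big\{\mat{1}{x^{ev}}{0}{h}:x\in F^n,\ h\in S_{2n}\Big\}.
\]
We extend $\theta$ to $R_{2n+1}$ by giving this matrix the value $\theta(h)$. Put
\[
N'_r=\{u\in N_r:ue_j=e_j\text{ whenever }j\equiv r\bmod2\},\qquad V'_r=V_r\cap N'_r,
\]
and $N_r'(b)=N_r'\cap N_r(b)$. Then $N'_r=V'_r\rtimes N'_{r-1}$. The coordinates on
$V'_r$ are the entries $y_{1,j}$ with $j$ in
$\cJ=\{j:2\le j\le r,\ j\not\equiv r\bmod 2\}$. For $y\in V_r$, $a\in F^{\cJ}$ and
$p\in R_r$, put
\[
\langle y,a\rangle=\sum_{j\in\cJ}y_{1,j}a_j,\qquad
\xi(p)=\big((p^{-1}-I)_{j,2}\big)_{j\in\cJ}\in F^{\cJ}.
\]
The following facts can be read off from the shape of the blocks of $S$.
\begin{enumerate}
\item[(a)] $V_r=(V_r\cap R_r)\times V'_r$, and $\theta=\psi$ on $N_r\cap R_r$.
\item[(b)] $\psi(pyp^{-1})=\psi(y)\,\psi(\langle y,\xi(p)\rangle)$. The zero set
$R^0_r$ of $\xi$ is the subgroup on which $\bar p\in Q_{r-1}$. It projects onto
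$R_{r-1}$ with kernel $V_r\cap R_r$. If $p=\bar pv\in R_r^0$ with $v\in V_r$, then
$\theta(p)=\theta(\bar p)\psi(v)$.
\item[(c)] For $a\in(\p^l)^{\cJ}$, let $k_a=I+\sum_ja_jE_{j,2}$ if $r$ is even, and
$k_a=I+\sum_ja_j(E_{j,2}+E_{j+1,3})$ if $r$ is odd. Then $k_a\in R_r\cap K_l$,
$\theta(k_a)=1$, $\xi^{-1}(a)=R_r^0k_a^{-1}$, and
\[
k_a^{-1}yk_a=y\,(I+\langle y,a\rangle E_{1,2})\qquad\text{for }y\in V'_r.
\]
\end{enumerate}
An element $p\in R_r^0$ acts on the space of the $a$'s with modulus $\nu(p)^{1/2}$.
So in the coordinates $pk_a^{-1}$ the right Haar measure of $R_r$ is
$\nu(p)^{1/2}dp\,da$. Let $\delta$ be the normalised characteristic function of a
lattice in $(\p^l)^{\cJ}$. If $f$ is right invariant under the $k_a$, it follows that
\begin{equation}\label{fibre}
\int_{(N_r\cap R_r)\backslash R_r}f(p)\,\delta(\xi(p))\,dp
=\int_{(N_r\cap R_r)\backslash R^0_r}f(p)\,\nu(p)^{1/2}\,dp.
\end{equation}

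For a linear form $\Lambda$ on a smooth representation $\rho$ of $Q_r$, put
\[
\Lambda^b(v)=\int_{N'_r(b)}\Lambda(\rho(u)v)\,\psi(u)^{-1}du.
\]
We use the same notation for the form
\[
\beta_r(W)=\int_{(N_r\cap R_r)\backslash R_r}W(p)\,\theta(p)^{-1}dp,
\]
defined on those $W\in\cW_r$ for which the integral converges absolutely.

\begin{proposition}\label{exchange}
The following hold for $b$ large in terms of $l$ only.
\begin{enumerate}
\item Suppose that $\Lambda$ transforms under $R_r$ by $\theta\nu^t$ for some real
$t$. On vectors fixed by $K_l\cap Q_r$, the form $\Lambda^b$ is independent of $b$.
The limit of the $\Lambda^b$ is a Whittaker functional.
\item If $W\in\cW_r$ has level $l$ and $\beta_r(\rho(u)W)$ converges absolutely for
all $u\in N_r$, then $\beta_r^b(W)=W(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both assertions are trivial for $r=1$, and we argue by induction. Let
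$b'=(b_2,\dots,b_r)$. We integrate first over the lattice $V'_r\cap N_r(b)$, and then
over $N'_{r-1}(b')$. The translates by $N'_{r-1}(b')$ of vectors of level $l$ have a
common level depending only on $l$ and $b'$, and the lattice can then be made as
large as we please by increasing $b_1$. So it is enough to study the integral over a
large lattice $\cL\subset V'_r$ for a vector of level $l$.

(1) By (a), $\varphi(y)=\Lambda(\rho(y)v)\psi(y)^{-1}$ is a function on
$V_r/(V_r\cap R_r)\cong V'_r$. Fix $c\in F$ with $\psi(c)\ne1$, and let
$\cL_0=(c\p^{-l})^{\cJ}$. If $y\in V'_r\setminus\cL_0$, then $\langle y,a\rangle=c$
for some $a\in(\p^l)^{\cJ}$, and (c) gives
\[
\varphi\big(y(I+cE_{1,2})\big)=\psi(-c)\,\varphi(y).
\]
The image of $I+cE_{1,2}$ in $V_r'$ lies in $\cL_0$. Hence $\varphi$ has integral
zero over $\cL\setminus\cL_0$ for every lattice $\cL\supset\cL_0$, and
$\Lambda'(v)=\int_{\cL}\varphi$ is independent of such $\cL$.

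It follows that $\Lambda'$ transforms under $V_r$ by $\psi$. The group $R_r^0$
normalises $V_r\cap R_r$ and fixes $\psi|_{V_r}$, so $\Lambda'$ also transforms under
$R^0_r$ by $\theta\nu^{t'}$ for some $t'$. By (b) it transforms under $R_{r-1}$ by
$\theta\nu^{t'}$. Now $\Lambda^b=(\Lambda')^{b'}$ on vectors of level $l$, and the
induction hypothesis applies. The limit still transforms under $V_r$ by $\psi$,
because $N_{r-1}$ fixes $\psi|_{V_r}$.

(2) By (b),
\[
\int_{\cL}\beta_r(\rho(y)W)\,\psi(y)^{-1}dy
=\int_{(N_r\cap R_r)\backslash R_r}W(p)\,\theta(p)^{-1}\,\delta(\xi(p))\,dp,
\]
where $\delta$ is the normalised characteristic function of the lattice dual to
$\cL$. For large $\cL$, \eqref{fibre} and (b) turn the right side into the absolutely
convergent integral $\beta_{r-1}(\nu^{1/2}W|_{G_{r-1}})$. The induction hypothesis
finishes the proof.
\end{proof}

\subsection{The formula}
For $W\in\cC_{2n}$ put
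\[
D^b_{JS}(W)=\int_{N'_{2n}(b)}\int W(hu)\,\psi(u)^{-1}\,d_\theta h\,du.
\]
The inner integral has compact support, since $N_{2n}S$ is closed.

Given $l$ and $b$, choose $l'\ge l$ so that $u^{-1}K_{l'}u\subset K_l$ for all
$u\in N_r(b)$. Let $\phi_{l'}$ be the function whose Fourier transform is the
normalised characteristic function of ${}^te_1+(\p^{l'})^n$ if $r$ is even, and of
$(\p^{l'})^n$ if $r$ is odd. For $W\in\cW_r$ of level $l$ put
\[
\Gamma^b_{JS}(W)=\int_{N'_r(b)}\cZ(\rho(u)W,\phi_{l'})\,\psi(u)^{-1}du.
\]
This is a finite linear combination of integrals $\cZ(W',\phi_{l'})$ with $W'$ of
level $l'$.

\begin{proposition}\label{jsprop}
For $W\in\cC_{2n}$, the integral $D^b_{JS}(W)$ has a constant value $D_{JS}(W)$ for
large $b$. The form $D_{JS}$ is a Whittaker functional invariant under the centre.
Moreover, the following hold for $b$ large in terms of $l$ only.
\begin{enumerate}
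\item If $W\in\cC_r$ has level $l$, then $\Gamma^b_{JS}(W)=D_{JS}(W^\flat)$.
\item If $W\in\wpi$ has level $l$ and $\res\gg0$, then $\Gamma^b_{JS}(W_s)$
converges absolutely, and $\gjs\,\Gamma^b_{JS}(W_s)=W(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The assertions about $D_{JS}$ follow from Proposition \ref{exchange}(1), applied to
the form $W\mapsto\int W(h)\,d_\theta h$, which is invariant under the centre.

(1) Let $\phi_\infty(x)=\psi(-x_1)$ if $r$ is even, and $\phi_\infty=1$ if $r$ is
odd. For $W\in\cC_r$ the integral $\Lambda(W)=\cZ(W,\phi_\infty)$ has compact
support. A change of variables shows that $\Lambda$ transforms under $R_r$ by
$\theta$.

We claim that $\Lambda(W)=\cZ(W,\phi_{l'})$ if $W$ has level $l'$. For even $r$, the
integral $\cZ(W,\phi)$ is unchanged when $\phi(x)$ is replaced by $\phi(xk)$ with
$k\in K_{l'}\subset G_n$, and the average of $\phi_\infty(xk)$ over $k$ is
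$\phi_{l'}(x)$. For odd $r$, let $y\in(\p^{l'})^n$ and $z={}^ty^{od}$. Then
\[
\mat{0}{h}{1}{x^{ev}}\mat{1}{0}{z}{I}
=\mat{I}{hz}{0}{1}\mat{0}{h(I-zx^{ev})}{1}{x^{ev}}.
\]
The last entry of $hz$ is zero, and $I-zx^{ev}$ is an element of $S$ at which
$\theta$ equals $\psi(-x\,{}^ty)$. So $\cZ(W,\phi)$ is unchanged when $\phi(x)$ is
multiplied by $\psi(-x\,{}^ty)$, and averaging over $y$ proves the claim.

Thus $\Gamma^b_{JS}=\Lambda^b$ on the functions of level $l$ in $\cC_r$. By
Proposition \ref{exchange}(1) this is independent of $b$, so we may compute it with
$b$ large in terms of $W$. If $r$ is even, then $g_{n,1}=(hu)_{r,2}$ for
$u\in N'_r$, so $\Lambda^b(W)=D^b_{JS}(W^\flat)$. If $r$ is odd, the integral over
$V'_r$ supplies the odd coordinates of $x$ in \eqref{flat} and turns $\Lambda(W)$ into
$\int W^\flat(h)\,d_\theta h$. Since $W\mapsto W^\flat$ commutes with right
translation by $N_{2n}\subset G_{r-1}$, we get $\Lambda^b(W)=D_{JS}(W^\flat)$ again.

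(2) Let $\res\ll0$. If $W'\in\wpi$ has level $l'$, then
$\widetilde\cZ(W'_s,\phi_{l'})=\beta_r(W'_s)$, with absolute convergence. This is
immediate for odd $r$, and for even $r$ it is \eqref{fibre} with $r+1$ in place of
$r$. By \eqref{fe}, the rational function $\gjs\,\Gamma^b_{JS}(W_s)$ therefore equals
$\beta^b_r(W_s)$ for $\res\ll0$. This is $W(1)$, by Proposition \ref{exchange}(2).
\end{proof}

\section{The equality of the $\varepsilon$-factors for generic representations}
\label{secequal}

It remains to compare two distributions in which $\pi$ no longer appears.

\begin{theorem}\label{distthm}
For every $n\ge1$ we have $D_{JS}=D_{Sh}$ on $\cC_{2n}$.
\end{theorem}

\begin{proof}
For $n=1$ both sides are $\int_{F^\times}W(tI_2)\,dt/|t|$. Let $r=2n\ge4$, assume the
theorem for smaller $n$, and put $\Delta=D_{JS}-D_{Sh}$. For $1\le j<r$, let
$\Omega_j\subset G_r$ be the set on which the lower left $j\times j$ minor is
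non-zero. It is open and stable under $N_r$ on both sides. We first show that
$\Delta(W)=0$ if $W\in\cC_r$ is supported in some $\Omega_j$.

\emph{Step 1: $j$ odd.} The minor of $Y\kappa_r$ is, up to sign, the determinant of an
alternating matrix of odd size, so it is zero. In the corresponding block of an
element of $S$, there are $(j+1)/2$ rows whose non-zero entries are confined to
$(j-1)/2$ columns, so that minor is zero as well. Hence $D_{Sh}(W)=D_{JS}(W)=0$.

\emph{Step 2: $j=2k$.} Let $d=n-k$, and let $V\subset N_r$ be the unipotent radical of
type $(2k,2d)$. For $g_1\in G_{2d}$ and $g_2\in G_{2k}$ write
$[g_1,g_2]=\smat{0}{g_1}{g_2}{0}$. The products $[g_1,g_2]v$ identify
$N_r\backslash\Omega_j$ with
$(N_{2d}\backslash G_{2d})\times(N_{2k}\backslash G_{2k})\times V$. On the support of
$W$ the coordinate $v$ stays in a compact set $C$, and
\[
W^\sharp(g_1,g_2)=\nu(g_1)^{-k}\nu(g_2)^{d}\int_VW([g_1,g_2]v)\,\psi(v)^{-1}dv
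\]
belongs to $\cC_{2d}\otimes\cC_{2k}$. By the induction hypothesis it suffices to prove
\begin{equation}\label{descent}
D_*(W)=(D_*\otimes D_*)(W^\sharp)\qquad\text{for }*=Sh\text{ and }*=JS.
\end{equation}

If $Y\kappa_r\in\Omega_j$, we can write uniquely $Y=v_1\diag(Y_1,Y_2)\,{}^tv_1$, with
$Y_1\in\Alt_{2d}$, $Y_2\in\Alt_{2k}$, and $v_1$ in the unipotent radical of type
$(2d,2k)$. Put $v=v_1^*\in V$. By \eqref{twist},
\[
W(Y\kappa_r)=W([Y_1\kappa_{2d},Y_2\kappa_{2k}]v)\,\psi(v)^{-1}.
\]
Also $dY=\nu(Y_2)^{2d}\,dY_1\,dY_2\,dv$, so that
\[
\nu(Y)^{1/2-n}dY=\nu(Y_1)^{-k}\nu(Y_2)^{d}\cdot
\nu(Y_1)^{1/2-d}dY_1\cdot\nu(Y_2)^{1/2-k}dY_2\cdot dv.
\]
For large $b$, the condition $v\in C$ implies $v_1\in N_r(b)$. Then $Y$ lies in
$\Alt_r(b)$ if and only if $\diag(Y_1,Y_2)$ does. This proves \eqref{descent} for
$*=Sh$.

Modulo $N_r\cap S$, an element of $S\cap\Omega_j$ has the form $h=[h_1,h_2]v_S$, with
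$h_1\in S_{2d}$, $h_2\in S_{2k}$ and $v_S\in V\cap S$. The Haar measure of $S_{2n}$ is
$\nu(h)^{-n}$ times the additive measure. In the block decomposition of
$S\cap\Omega_j$, each of the two unipotent factors contributes a Jacobian
$\nu(h_2)^d$. The quotient measure is therefore
\[
dh=\nu(h_1)^{-k}\nu(h_2)^{d}\,dh_1\,dh_2\,dv_S.
\]
Write $u\in N'_r(b)$ as $v'u_0$, with $v'\in V\cap N'_r(b)$ and $u_0=\diag(u_2,u_1)$.
Put $v=u_0^{-1}v_Sv'u_0$. Then
\[
hu=[h_1u_1,h_2u_2]\,v,\qquad
\theta(h)\psi(u)=\theta(h_1)\psi(u_1)\,\theta(h_2)\psi(u_2)\,\psi(v).
\]
The decomposition of each $2\times2$ block as
\[
\mat{a_1}{a_2}{a_3}{a_4}=\mat{a_4}{a_2}{0}{a_4}+\mat{a_1-a_4}{0}{a_3}{0}
\]
shows that $V=(V\cap S)\times(V\cap N'_r)$, compatibly with the measures. For large
$b$, the bound which $N_r(b)$ imposes on $a_1$ exceeds the one it imposes on $a_4$. So
the products $v_Sv'$ cover $V\cap N_r(b)$. This group is normalised by $u_0$ and
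contains $C$ for large $b$. The integral over $(v_S,v')$ is thus the full integral
over $v\in V$, which proves \eqref{descent} for $*=JS$.

\emph{Step 3: the centre.} By a partition of unity, $\Delta$ vanishes on all functions
supported in $\bigcup_j\Omega_j$. A block anti-diagonal matrix with more than one
block lies in some $\Omega_j$. So the only relevant elements outside this union are
those of the closed set $F^\times N_r$. By Proposition \ref{bruhat}, $\Delta(W)$
depends only on the restriction of $W$ to the centre. Since $\Delta$ is invariant
under the centre, there is a constant $c$ such that
\[
\Delta(W)=c\int_{F^\times}W(tI_r)\,\frac{dt}{|t|}\qquad\text{for all }W\in\cC_r.
\]
As $r\ge4$, scalar matrices have $(r,2)$ entry zero, so $W^\flat=W$ on the centre. Fix
$l$, and fix $b$ large in terms of $l$. Part (1) of Propositions \ref{shprop} and
\ref{jsprop} gives
\begin{equation}\label{centre}
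\Gamma^b_{JS}(W)-\Gamma^b_{Sh}(W)=c\int_{F^\times}W(tI_r)\,\frac{dt}{|t|}
\end{equation}
for every $W\in\cC_r$ of level $l$.

The left side of \eqref{centre} involves only the values of $W$ at matrices whose last
row lies in a fixed bounded set. For $\Gamma^b_{Sh}$ this follows from \eqref{sheven},
and for $\Gamma^b_{JS}$ from the compact support of $\phi_{l'}$. Now let $W$ be the
function of level $l$ supported on $t_0N_rK_l$ with $W(t_0I_r)=1$. For $|t_0|$ large
the left side of \eqref{centre} is zero, while the integral on the right is positive.
Hence $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Choose $W\in\wpi$ with $W(1)=1$, say of level $l$. Fix $b$ large in terms of $l$, and
let $\res\gg0$. By Theorem \ref{distthm} and part (1) of Propositions \ref{shprop} and
\ref{jsprop}, the integrals $\Gamma^b_{JS}$ and $\Gamma^b_{Sh}$ agree on all functions
of level $l$ in $\cC_r$. In particular they agree on the product of $W_s$ with the
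characteristic function of any finite union of double cosets $N_rgK_l$. Let these
unions exhaust $G_r$. Both integrals converge absolutely at $W_s$, so dominated
convergence gives $\Gamma^b_{JS}(W_s)=\Gamma^b_{Sh}(W_s)$. By part (2) of the same
propositions,
\[
\gjs=\gsh
\]
for $\res\gg0$, and hence identically. This is \eqref{maingamma}. Finally,
\eqref{maineps} follows from \eqref{gammadef} and Theorem \ref{lequal}, applied to
$\pi$ and $\tilde\pi$.
\end{proof}

\end{document}
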